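\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\ceq}{c^{\mathrm{eq}}}
\newcommand{\fapp}{f_\e^{\mathrm{app}}}
\newcommand{\ubl}{u_{\mathrm{bl}}}
\newcommand{\W}{\mathcal W}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the Brinkman and Darcy Limits\\
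for Reactive Flow around Evolving Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eden and H\"ofer obtained quantitative homogenization limits for a Stokes flow and a
reacting solute outside $\e^{-3}$ growing and shrinking spheres with radii of order
$\e^\alpha$. The limit is of Brinkman type for $\alpha=3$ and of Darcy type for
$1<\alpha<3$. We give a short, self-contained proof that covers both regimes at once.

Each radius is compared with the limiting characteristic issued from the same point, and
one averaging lemma produces both the drag and the exchange term. The resulting estimates
are somewhat stronger than the original ones. In particular, for $\alpha=3$ the initial
geometry enters only through its $2$-Wasserstein distance to the limit. A short proof of
microscopic well-posedness is included.
\end{abstract}

\tableofcontents

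\section{Introduction}

Solid particles in a reactive fluid grow or dissolve as they exchange mass with it. Even if
they fill a vanishing fraction of the volume, their joint drag and their joint uptake of
solute can remain visible on the macroscopic scale.

Eden and H\"ofer \cite{EH} made this quantitative for $\e^{-3}$ spheres with fixed,
$\e$-separated centers $z_i$ and radii $\e^\alpha r_i(t)$, where $1<\alpha\le3$. Outside the
spheres, a Stokes flow $u_\e$ transports a concentration $c_\e$, and the flux of $c_\e$ into
each sphere drives its radius. As $\e\to0$, the empirical measure of the pairs $(z_i,r_i)$
converges to a solution $f$ of a continuity equation in the radius variable $\sigma$. The
fluid feels the drag $6\pi u\int\sigma f(\mathrm d\sigma)$, and the solute has the source
$4\pi\int\sigma^2J(c,\sigma)f(\mathrm d\sigma)$ with an effective exchange law $J$. The rate
of convergence is $\e$ for $\alpha=3$ and $\e^{(3-\alpha)/4}+\e^{(\alpha-1)/2}$ for
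$\alpha<3$. The purpose of this paper is to give a simpler proof of these results.

\subsection{Previous results}

\paragraph{Fixed perforations.}
The zero-order term created by many small holes was identified by Cioranescu and Murat
\cite{CM} for the Laplacian and by Allaire \cite{Allaire} for the Stokes system. Desvillettes,
Golse and Ricci \cite{DGR} treated non-periodic spheres with explicit correctors. For the
change of a flux law at critical size, see \cite{JNS}. Convergence rates in dilute regimes
are proved in \cite{JLP,HHR}, and rates for Darcy's law with holes of size $\e$ in
\cite{BAO,Lozinski}, among others.

\paragraph{Evolving perforations.}
The coupled problem for periodic spheres of size $\e$ is homogenized in \cite{GPPW}. For the
dilute problem, the only proof we know is that of \cite{EH}. We keep its general plan: a
maximum principle, a fixed point in a reference domain, and a relative energy inequality
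with separate estimates for the fluid, the concentration and the radii. Our concentration
corrector is a smoothly truncated version of the one in \cite{EH}. No result of \cite{EH}
is used.

\paragraph{Simplifications made in the present paper.}
\begin{enumerate}[label=(\roman*)]
\item The relative energy of \cite{EH} contains the cost of an evolving transport plan,
which is then related to a negative Sobolev norm by gluing plans. We use the mean square
distance between the radii and the limiting characteristics with the same initial points,
as in the coupling method for mean-field limits \cite{Sznitman}. Measures are then compared
only at time zero.

\item One lemma (Lemma~\ref{lem:average}) replaces sums over particles by integrals against
$f$, in both equations and both regimes. Its error is bounded by the Wasserstein distance
through the maximal function inequality for difference quotients. This use of maximal
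functions is known from transport theory \cite{CDL,Seis,GHM}.

\item The fluid corrector is Stokes' explicit solution with a truncated vector potential.
All remaining defects are removed in one step, by a Bogovski\u{\i} correction on the
\emph{unperforated} domain followed by a restriction in the manner of Tartar \cite{Tartar}
and Allaire \cite{Allaire}. The Darcy boundary layer is a plain cut-off; see \cite{WXZ} for
a related use of the Bogovski\u{\i} operator. This replaces the auxiliary Stokes problems,
the uniform Bogovski\u{\i} operator for perforated domains and the global vector potential
used in \cite{EH}.

\item The limit equations are used only in weak form on the whole domain. Hence no second
derivatives of the limit occur, and the two regimes differ by one scalar parameter.
\end{enumerate}

\subsection{Outline of the paper}
Section~\ref{sec:setting} states the model and the results. Section~\ref{sec:apriori} proves
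an energy identity and the uniform bounds. Section~\ref{sec:wp} proves well-posedness; no
estimate from it is needed later. Section~\ref{sec:limit} proves the homogenization
theorem. Three elementary inequalities on the perforated domain are proved in
Appendix~\ref{app}.

\section{Setting and main results}\label{sec:setting}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain with outer normal $n$. Let
$\Sigma_1,\Sigma_2$ be disjoint, nonempty, relatively open subsets of $\partial\Omega$ that
cover it up to a null set. Fix $S=(0,T)$ and $\alpha\in(1,3]$, and let
$N=\e^{-3}\in\mathbb N$. For centers $z_1,\dots,z_N$ and radii $r_i(t)$, both depending on
$\e$, put
\[
\kappa=\e^{3-\alpha},\qquad a_i=\e^\alpha r_i,\qquad B_i=B_{a_i}(z_i),\qquad
\Gamma_i=\partial B_i,\qquad \Gamma=\bigcup_i\Gamma_i,\qquad
\Omega_\e(t)=\Omega\setminus\bigcup_i\overline{B_i}.
\]
The normal $\nu$ on $\Gamma$ points into the fluid, and $e(u)$ is the symmetric gradient.
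The microscopic problem is
\begin{gather}
\left\{\begin{aligned}
&-\kappa\Delta u_\e+\nabla p_\e=h_\e,\quad \dv u_\e=0\quad\text{in }\Omega_\e(t),\\
&u_\e=\e^\alpha\dot r_i\nu\ \text{ on }\Gamma_i,\qquad
(2\kappa e(u_\e)-p_\e I)n=0\ \text{ on }\Sigma_1,\qquad u_\e=0\ \text{ on }\Sigma_2,
\end{aligned}\right.\label{eq:stokes}\\
\left\{\begin{aligned}
&\partial_tc_\e-\dv(\nabla c_\e-u_\e c_\e)=F(c_\e)\quad\text{in }\Omega_\e(t),\qquad
c_\e(0)=c_{\e,0},\\
&-\partial_\nu c_\e=\e^{3-2\alpha}G(c_\e,r_i)\ \text{ on }\Gamma_i,\qquad
c_\e=0\ \text{ on }\Sigma_1,\qquad\partial_nc_\e=0\ \text{ on }\Sigma_2,
\end{aligned}\right.\label{eq:conc}\\
\dot r_i=-\fint_{\Gamma_i}G(c_\e,r_i),\qquad r_i(0)=r_{i,0}.\label{eq:radii}
\end{gather}

\subsection{Assumptions and notation}

We work under the assumptions of \cite{EH}.\footnote{The left-hand side of the bound on $F$
is missing from the display in \cite{EH}, and we take the evident reading. The condition on
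$1/g$ is written in the form used in \cite[Section 3]{EH}, namely divergence at infinity.
The further condition imposed there at $\sigma=0$ follows from Lipschitz continuity.}
\begin{enumerate}[label=\textbf{(A\arabic*)}]
\item There are $\underline d>0$ and $\bar r>1$ with $|z_i-z_j|\ge\underline d\e$ for
$i\ne j$, $\dist(z_i,\R^3\setminus\Omega)\ge\underline d\e$, and
$1/\bar r\le r_{i,0}\le\bar r$. If $\alpha<3$, the balls $B_{\bar d\e}(z_i)$ cover $\Omega$
for some fixed $\bar d\ge\underline d$.
\item $F$ is locally Lipschitz, vanishes on $(-\infty,0]$, and $|F(b)|\le C_F(1+|b|)$.
Moreover $G(b,\sigma)=g(\sigma)(\ceq(\sigma)-b)$, where $g,\ceq\ge0$ are locally Lipschitz,
$\ceq$ is nondecreasing, $\ceq(0)=0$, and $\int_s^\infty\mathrm d\sigma/g(\sigma)=\infty$ for
all $s>0$. Finally, $h_\e\in L^\infty(S;H^1(\Omega)^3)$ for each $\e$.
\item $0\le c_{\e,0}\le\bar c_0$.
\end{enumerate}

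We write $A\lesssim B$ if $A\le CB$ with $C$ independent of $\e$, $t$ and $i$. The $L^2$ norm
and product on a set $O$ are $\|\cdot\|_O$ and $(\cdot,\cdot)_O$, and $H^1_\Sigma$ denotes
the $H^1$ functions with zero trace on $\Sigma$. Put $\ell=\underline d\e/4$. The balls
$D_i=B_\ell(z_i)$ are disjoint and compactly contained in $\Omega$. We fix
$\chi\in C^\infty(\R;[0,1])$ with $\chi=1$ on $(-\infty,\frac12]$ and $\chi=0$ on
$[\frac34,\infty)$, and set $\chi_i(x)=\chi(|x-z_i|/\ell)$. Finally,
\[
V(t)=\{\psi\in H^1_{\Sigma_2}(\Omega)^3:\ \dv\psi=0,\ \psi=0\text{ in every }B_i(t)\}.
\]

\begin{definition}\label{def:weak}
A \emph{weak solution} consists of positive Lipschitz radii $r_i$ for which the closed balls
are disjoint and contained in $\Omega$, and of
$u_\e\in L^\infty(S;H^1(\Omega_\e(t))^3)$ and $c_\e\in L^2(S;H^1_{\Sigma_1}(\Omega_\e(t)))$,
with the following properties. For a.e.\ $t$, \eqref{eq:radii} holds, $u_\e$ is solenoidal
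with the Dirichlet values in \eqref{eq:stokes}, and
\begin{equation}\label{eq:weak-u}
2\kappa(e(u_\e),e(\psi))_{\Omega_\e(t)}=(h_\e,\psi)_\Omega\qquad(\psi\in V(t)).
\end{equation}
For all $\varphi\in H^1(S\times\Omega)$ vanishing on $S\times\Sigma_1$ and at $t=T$,
\begin{multline}\label{eq:weak-c}
\int_S\Big[(\nabla c_\e-c_\e u_\e,\nabla\varphi)_{\Omega_\e(t)}
-(c_\e,\partial_t\varphi)_{\Omega_\e(t)}-(F(c_\e),\varphi)_{\Omega_\e(t)}\\
-\e^{3-2\alpha}(G(c_\e,r),\varphi)_{\Gamma}\Big]\dd t=(c_{\e,0},\varphi(0))_{\Omega_\e(0)}.
\end{multline}
\end{definition}

This includes the solutions of \cite[Definition 2.2 and Remark 2.3]{EH}. The time derivative
and the pressure are recovered in Sections~\ref{sec:apriori} and~\ref{sec:wp}.

Besides the Sobolev, Poincar\'e, trace and extension theorems on fixed domains, we use the
following classical facts.
\begin{enumerate}[label=(T\arabic*)]
\item \emph{Korn} \cite{Ciarlet}. $\|\psi\|_{H^1(\Omega)}\le C\|e(\psi)\|_\Omega$ for
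$\psi\in H^1_{\Sigma_2}(\Omega)^3$.
\item \emph{Bogovski\u{\i}} \cite[Section III.3]{Galdi}. On a bounded Lipschitz domain $O$,
every $q\in L^2(O)$ of mean zero equals $\dv Z$ for some $Z\in H^1_0(O)^3$ with
$\|Z\|_{H^1}\le C(O)\|q\|_O$. The condition on the mean can be dropped if $Z$ may be nonzero
on a given nonempty open part of $\partial O$: first subtract a multiple of a fixed field
with nonzero flux through that part.
\item \emph{Lions} \cite[Chapter III]{Showalter}. Let $Y\subset L^2\subset Y^*$ be a Gelfand
triple. A linear parabolic problem given by a measurable, uniformly bounded family of forms
on $Y$ with a uniform G\aa rding inequality, with source in $L^2(Y^*)$ and initial value in
$L^2$, has a unique solution in $L^2(Y)\cap H^1(Y^*)\subset C(L^2)$.
\item \emph{Characteristics} \cite[Proposition 8.1.8]{AGS}. A weakly continuous curve of
probability measures on $\R^d$ that solves a continuity equation with bounded Lipschitz
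velocity is the push-forward of its initial value by the flow.
\item \emph{Maximal function} \cite{Hajlasz}. For $\psi\in H^1(\R^3)$, the Hardy--Littlewood
maximal function $M$ of $|\nabla\psi|$ satisfies $\|M\|_{\R^3}\le C\|\nabla\psi\|_{\R^3}$,
and $|\psi(x)-\psi(x')|\le C|x-x'|(M(x)+M(x'))$ for all $x,x'$ outside a null set.
\end{enumerate}

\subsection{Well-posedness of the microscopic problem}

\begin{theorem}\label{thm:wp}
Assume \textup{(A1)--(A3)} and let $T>0$. There are $\e_T>0$ and $\lambda>2$ such that for
$\e\le\e_T$ the problem \eqref{eq:stokes}--\eqref{eq:radii} has a unique weak solution. With
$\mu_0=\max\{1,\bar c_0,\ceq(\bar r)\}$, it satisfies
\begin{equation}\label{eq:bounds}
0\le c_\e\le\mu_0e^{2C_Ft},\qquad 2/\lambda\le r_i\le\lambda/2,\qquad|\dot r_i|\lesssim1.
\end{equation}
\end{theorem}

This corresponds to \cite[Theorem 2.4]{EH}. The entry $1$ in $\mu_0$ is absent from the
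statement there, but it is implicit in the proof, which truncates at an integer level.

\subsection{Convergence result in the critical and supercritical cases}

Let $\vartheta=1$ if $\alpha=3$ and $\vartheta=0$ if $\alpha<3$, and define
\begin{equation}\label{eq:J}
J(b,\sigma)=\frac{G(b,\sigma)}{1+\vartheta\sigma g(\sigma)}\qquad(\sigma\ge0).
\end{equation}
Thus $J=G$ for $\alpha<3$, while for $\alpha=3$ the product $\sigma J$ is the law $H$ of
\cite{EH}. Both limit systems then read
\begin{equation}\label{eq:limit}
\left\{\begin{aligned}
&-\vartheta\Delta u+\nabla p+6\pi u\int_0^\infty\sigma f(\cdot,\mathrm d\sigma)=h,
\qquad\dv u=0,\\
&\partial_tc-\dv(\nabla c-uc)=F(c)+4\pi\int_0^\infty\sigma^2J(c,\sigma)f(\cdot,\mathrm d\sigma),
&&c(0)=c_0,\\
&\partial_tf-\partial_\sigma(J(c,\sigma)f)=0,&&f(0)=f_0.
\end{aligned}\right.
\end{equation}
On $\Sigma_1$ we impose $c=0$ and $(2\vartheta e(u)-pI)n=0$. On $\Sigma_2$ we impose
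$(\nabla c-uc)\cdot n=0$, together with $u=0$ if $\alpha=3$ and $u\cdot n=0$ if $\alpha<3$.
The first two equations are used in the weak form
\begin{align}
2\vartheta(e(u),e(\psi))_\Omega+6\pi\int\sigma\,u\cdot\psi\dd f(t)&=(h,\psi)_\Omega,
\label{eq:lim-u}\\
(\partial_tc-F(c),\varphi)_\Omega+(\nabla c-uc,\nabla\varphi)_\Omega
&=4\pi\int\sigma^2J(c,\sigma)\varphi\dd f(t),\label{eq:lim-c}
\end{align}
for a.e.\ $t$, all solenoidal $\psi\in H^1_{\Sigma_2}(\Omega)^3$ and all
$\varphi\in H^1_{\Sigma_1}(\Omega)$. As in \cite{EH}, $f$ is a weakly continuous curve of
probability measures on $\Omega\times[0,R]$ for some $R<\infty$, and its equation holds in
distributions. Test functions need not vanish at $\sigma=0$. (For $\alpha<3$ this point is
immaterial in \cite{EH}, where the support stays away from $\sigma=0$.)

Let $\W_2$ be the $2$-Wasserstein distance, and set
\begin{gather*}
f_\e(t)=\e^3\sum_i\delta_{(z_i,r_i(t))},\qquad
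\fapp=\e^3\sum_i\frac{\mathbf 1_{D_i}\dd x}{|D_i|}\otimes\delta_{r_{i,0}},\\
\W_0=\W_2(f_\e(0),f_0),\qquad
\mathcal N_0=\|\fapp-f_0\|_{(H^1(\R^3;W^{1,\infty}([0,\infty))))^*},\\
\mathrm{Err}=\|u_\e-u\|_{L^2(S;L^2(\Omega_\e(t)))}
+\|c_\e-c\|_{L^\infty(S;L^2(\Omega_\e(t)))}+\sup_{t\in S}\W_2(f_\e(t),f(t)).
\end{gather*}

\begin{theorem}\label{thm:main}
Assume \textup{(A1)--(A3)} and $h\in L^2(S\times\Omega)^3$. Let $(c,u,f)$ solve
\eqref{eq:limit} with
\[
c\in W^{1,\infty}(S\times\Omega),\qquad u\in L^\infty(S;W^{1,\infty}(\Omega)^3),\qquad
\int_0^\infty f(\cdot,\cdot,\mathrm d\sigma)\in L^\infty(S\times\Omega).
\]
Then the following holds for $\e\le\e_T$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\alpha=3$, then
\[
\mathrm{Err}\lesssim\e+\W_0+\|c_{\e,0}-c_0\|_{\Omega_\e(0)}
+\|h_\e-h\|_{L^2(S;H^1(\Omega)^*)}.
\]
\item Let $\alpha<3$. Suppose that there is a $C^1$ domain $U\supset\Omega$ with
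$\Sigma_2\subset\partial U$ such that $u$ has an extension
$\bar u\in L^\infty(S;W^{1,\infty}(U)^3)$ tangent to $\partial U$. Then
\begin{multline*}
\mathrm{Err}+\|\nabla(c_\e-c)\|_{L^2(S;L^2(\Omega_\e(t)))}\lesssim
\e^{\frac{3-\alpha}4}+\e^{\frac{\alpha-1}2}+\W_0
+\e^{\frac{\alpha-3}2}\min\{\mathcal N_0,\W_0\}\\
+\|c_{\e,0}-c_0\|_{\Omega_\e(0)}+\|h_\e-h\|_{L^2(S\times\Omega)}.
\end{multline*}
\end{enumerate}
The constants depend only on $T$, $\alpha$, the domains, the data in \textup{(A1)--(A3)},
$R$, and the indicated norms of the limit solution and of $\bar u$.
\end{theorem}

\begin{remark}
Parts (a) and (b) contain \cite[Theorems 2.6 and 2.8]{EH}. There, the bound in (a) has the
additional term $\mathcal N_0$, the bound in (b) has $\mathcal N_0$ in place of the minimum,
and $u\in L^\infty(S;W^{2,\infty})$ is assumed. For (b), \cite{EH} also assumes more
smoothness of $U$ and $\bar u$, and lower bounds on the density and the radii of $f_0$.
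\end{remark}

\section{A priori estimates and maximum principle}\label{sec:apriori}

Let $\lambda>\bar r$, to be fixed in Proposition~\ref{prop:apriori}, and let
$Q=[1/\lambda,\lambda]^N$. Since $\alpha>1$, we can choose $\e_T\le1$ such that
$4\e^\alpha\lambda\|\chi'\|_\infty\le\ell$ for $\e\le\e_T$. For $r\in Q$ we then have
$a_i\le\ell/8$, and
\[
\Psi_r(x)=x+\e^\alpha\sum_i(r_i-r_{i,0})\chi_i(x)\frac{x-z_i}{|x-z_i|}
\]
is a smooth diffeomorphism from $\overline{\Omega_\e(0)}$ onto the closed fluid domain with
radii $r$. It is affine in $r$ and equals the identity near $\partial\Omega$.

Let $r(t)$ be a Lipschitz curve in $Q$. A hat denotes composition with $\Psi=\Psi_{r(t)}$.
Put $j=\det D\Psi$ and $w=\partial_t\Psi\circ\Psi^{-1}$, so that
$\partial_tj=j\,\widehat{\dv w}$. In the next two lemmas, $(u_\e,c_\e)$ is any weak solution
of \eqref{eq:stokes}--\eqref{eq:conc} for these radii, and we write $\Omega_\e$ for
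$\Omega_\e(t)$. Note that $u_\e-w=0$ on $\Gamma\cup\Sigma_2$.

With $Y=H^1_{\Sigma_1}(\Omega_\e(0))$, a change of variables turns \eqref{eq:weak-c} into
\begin{equation}\label{eq:pulled}
\langle\partial_t(j\hat c_\e),\hat\varphi\rangle
=-(\nabla c_\e-c_\e(u_\e-w),\nabla\varphi)_{\Omega_\e}+(F(c_\e),\varphi)_{\Omega_\e}
+\e^{3-2\alpha}(G(c_\e,r),\varphi)_\Gamma\qquad(\hat\varphi\in Y),
\end{equation}
together with the initial condition. As $H^1\subset L^4$, the right-hand side lies in
$L^2(S;Y^*)$. Since $j$ is positive, smooth in $x$ and Lipschitz in $t$, it follows that
$\partial_t\hat c_\e\in L^2(S;Y^*)$ and $\hat c_\e\in C(\overline S;L^2)$.

\begin{lemma}[Energy identity]\label{lem:energy}
Let $\phi$ be Lipschitz on the space-time fluid domain, let $\xi=c_\e-\phi$, and let
$\beta(s)$ be one of $\frac12s^2$, $\frac12s_+^2$, $\frac12s_-^2$. If $\beta(\xi)=0$ on
$\Sigma_1$, then $\int_{\Omega_\e}\beta(\xi)$ is absolutely continuous in time and
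\[
\ddt\int_{\Omega_\e}\beta(\xi)+(\nabla c_\e,\nabla\beta'(\xi))_{\Omega_\e}
=(F(c_\e)-\partial_t\phi-u_\e\cdot\nabla\phi,\beta'(\xi))_{\Omega_\e}
+\e^{3-2\alpha}(G(c_\e,r),\beta'(\xi))_\Gamma.
\]
\end{lemma}

\begin{proof}
We have $\beta'(\hat\xi)\in L^2(S;Y)$. Differentiating $\int_{\Omega_\e(0)}j\beta(\hat\xi)$,
which is justified by mollifying $\hat c_\e$ in time, gives
\[
\ddt\int_{\Omega_\e}\beta(\xi)=\langle\partial_t(j\hat c_\e),\beta'(\hat\xi)\rangle
-(\partial_t\phi+w\cdot\nabla\phi,\beta'(\xi))_{\Omega_\e}
+(\dv w,\beta(\xi)-c_\e\beta'(\xi))_{\Omega_\e}.
\]
The field $(c_\e\beta'(\xi)-\beta(\xi))(u_\e-w)$ vanishes on $\partial\Omega_\e$.
Integrating its divergence, we find
\[
(c_\e(u_\e-w),\nabla\beta'(\xi))_{\Omega_\e}+(\dv w,\beta(\xi)-c_\e\beta'(\xi))_{\Omega_\e}
=-((u_\e-w)\cdot\nabla\phi,\beta'(\xi))_{\Omega_\e}.
\]
These two identities and \eqref{eq:pulled} give the claim.
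\end{proof}

\begin{lemma}[Maximum principle]\label{lem:max}
Let $K(t)=\mu e^{2C_Ft}$ with $\mu\ge1$. If $0\le c_\e(t_1)\le K(t_1)$ and $\ceq(r_i)\le K$
on $[t_1,t_2]$ for all $i$, then $0\le c_\e\le K$ on $[t_1,t_2]$.
\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:energy} with $\phi=0$ and $\beta=\frac12s_-^2$. Where $c_\e<0$ we have
$F=0$ and $G\ge0$, so the right-hand side is nonpositive. Next use $\phi=K$ and
$\beta=\frac12s_+^2$. Where $c_\e>K$ we have $G\le0$ and $F(c_\e)-K'\le C_F(c_\e-K)$.
Gronwall's inequality concludes.
\end{proof}

\begin{proposition}\label{prop:apriori}
There is $\lambda$, independent of $\e$, such that for $\e\le\e_T$ every weak solution on
an interval $[0,T']\subset[0,T]$ satisfies \eqref{eq:bounds}.
\end{proposition}

\begin{proof}
Let $M_0=(\mu_0+1)e^{2C_FT}$. By (A2), the solution of $\dot y=M_0g(y)$, $y(0)=\bar r$, is
global. Let $\bar R=y(T)$, choose $L$ with $g(\sigma)\ceq(\sigma)\le L\sigma$ on
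$[0,\bar R]$, and set $\lambda=2\max\{\bar R,\bar re^{LT}\}$.

Take $\mu\in(\mu_0,\mu_0+1]$ in the definition of $K$, and let $\delta_i=K-\ceq(r_i)$.
Consider the maximal interval starting at $0$ on which $1/\lambda<r_i<\lambda$ and
$\delta_i>0$ for all $i$. On it, $0\le c_\e\le K$ by Lemma~\ref{lem:max}, so
\eqref{eq:radii} gives
\[
-g(r_i)\ceq(r_i)\le\dot r_i\le g(r_i)\delta_i\le M_0g(r_i).
\]
By comparison, $r_i\le\bar R$ and then $r_i\ge e^{-LT}/\bar r$. Since $\ceq$ is
nondecreasing and Lipschitz on $[0,\lambda]$, we also get $\dot\delta_i\ge-C\delta_i$.
Hence none of the strict inequalities can fail at the end of the interval, which is
therefore $[0,T']$. Now let $\mu\downarrow\mu_0$.
\end{proof}

\section{Well-posedness of the microscopic problem}\label{sec:wp}

In this section $\e\le\e_T$ is fixed, and constants may depend on it.

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
Let $K^*(t)=\max\{\mu_0,\ceq(\lambda)\}e^{2C_Ft}$. By Lemma~\ref{lem:max} and
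Proposition~\ref{prop:apriori}, replacing $F(b)$ by $F(\min\{b,K^*(T)\})$ does not change
the set of solutions. So we may assume that $F$ is globally Lipschitz.

Suppose that there is exactly one solution on $[0,t_1]$, where $t_1=0$ is allowed. Let $M_1$
bound $|G|$ on $[0,K^*(T)]\times[1/\lambda,\lambda]$. Let $I=(t_1,t_1+t_0)\subset S$, where
$t_0\le1$ and $t_0M_1\le1/\lambda$. Denote by $\mathcal R$ the set of Lipschitz curves on $I$
that start at $r(t_1)$ and satisfy $|\dot r_i|\le M_1$. By \eqref{eq:bounds} they stay in
$Q$. The set $\mathcal R$ is complete for the metric
$d(r^1,r^2)=\|\dot r^1-\dot r^2\|_{L^2(I)}$, and $|r^1-r^2|\le d(r^1,r^2)$.

\smallskip\noindent\emph{Step 1: The fluid for given $r\in\mathcal R$.}
The Piola transform $P_rv=jD\Psi^{-1}\hat v$ is an isomorphism of the $H^1$ spaces with
$\dv P_rv=j\,\widehat{\dv v}$. It maps $V(t)$ onto $V(0)$, and it turns the boundary value
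$\e^\alpha\dot r_i\nu$ into $\e^\alpha\dot r_i(r_i/r_{i,0})^2\nu$. By (T2), for each $i$
there is a solenoidal field in $H^1_{\Sigma_2}(\Omega_\e(0))^3$ equal to $\nu$ on
$\Gamma_i(0)$ and to $0$ on the other spheres.

After subtracting the appropriate combination of these fixed fields, \eqref{eq:weak-u}
becomes a Lax--Milgram problem on $V(0)$. Its bilinear form depends smoothly on $r\in Q$ and
is uniformly coercive by (T1). The force term is
$\psi\mapsto(h_\e\circ\Psi_r,D\Psi_r\psi)_{\Omega_\e(0)}$, which is Lipschitz in $r$ because
$h_\e\in L^\infty(S;H^1)$. So $u_\e$ exists and is unique. Moreover, $v_r=P_r(u_\e-w)$ is
bounded in $H^1$ and depends on $(r(t),\dot r(t))$ in a Lipschitz way, uniformly in $t$.
Since the divergence is onto by (T2), there is a unique associated pressure
$p_\e\in L^\infty(I;L^2)$.

\smallskip\noindent\emph{Step 2: The concentration for given $r\in\mathcal R$.}
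For $m=j\hat c_\e$, equation \eqref{eq:pulled} reads $\partial_tm+\mathcal B_r(m,\cdot)=0$,
where
\[
\mathcal B_r(m,\varphi)=\Big(jD\Psi^{-1}D\Psi^{-T}\nabla\frac mj-\frac mjv_r,
\nabla\varphi\Big)_{\Omega_\e(0)}
-\Big(jF\Big(\frac mj\Big),\varphi\Big)_{\Omega_\e(0)}
-\e^{3-2\alpha}\Big(jG\Big(\frac mj,r\Big),\varphi\Big)_{\Gamma(0)}.
\]
From $v_r\in L^\infty(I;L^6)$ and
\begin{equation}\label{eq:interp}
\|m\|_{L^3}^2+\|m\|_{\Gamma(0)}^2\le C\|m\|_{L^2}\|m\|_{H^1}
\end{equation}
we obtain
\begin{equation}\label{eq:garding}
\mathcal B_r(m^1,m^1-m^2)-\mathcal B_r(m^2,m^1-m^2)\ge
C^{-1}\|m^1-m^2\|_{H^1}^2-C\|m^1-m^2\|_{L^2}^2.
\end{equation}
Apart from the Lipschitz term $F$, the form is affine in $m$. Thus (T3) and Picard iteration
give a unique solution with the prescribed value at $t_1$, and $\|m\|_{L^2(I;H^1)}\le C$.
Lemma~\ref{lem:max} gives $0\le c_\e\le K^*$. We can therefore define
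$\mathcal Tr\in\mathcal R$ by $\ddt(\mathcal Tr)_i=-\fint_{\Gamma_i(0)}G(m/j,r_i)$.

\smallskip\noindent\emph{Step 3: Contraction.}
Let $m^1,m^2$ correspond to $r^1,r^2\in\mathcal R$. Since $m^2$ is bounded, Step~1 gives
\[
|\mathcal B_{r^1}(m^2,\varphi)-\mathcal B_{r^2}(m^2,\varphi)|\le
C\big(|r^1-r^2|(1+\|m^2\|_{H^1})+|\dot r^1-\dot r^2|\big)\|\varphi\|_{H^1}.
\]
Test the difference of the equations with $m^1-m^2$. By \eqref{eq:garding} and Gronwall's
inequality,
\[
\|m^1-m^2\|_{L^\infty(I;L^2)}+\|m^1-m^2\|_{L^2(I;H^1)}\le C\,d(r^1,r^2).
\]
By \eqref{eq:interp}, it follows that
\[
d(\mathcal Tr^1,\mathcal Tr^2)^2\le C\int_I\big(|r^1-r^2|^2+\|m^1-m^2\|_{\Gamma(0)}^2\big)
\le Ct_0^{1/2}d(r^1,r^2)^2.
\]
So $\mathcal T$ is a contraction if $t_0$ is small, independently of $t_1$. Its fixed point
continues the solution to $I$. By Proposition~\ref{prop:apriori}, every continuation belongs
to $\mathcal R$ and is a fixed point. Finitely many steps reach $T$.
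\end{proof}

\section{Passage to the limit}\label{sec:limit}

We now prove Theorem~\ref{thm:main}, for all $\alpha\in(1,3]$ at once. We use
\eqref{eq:bounds} without further mention, suppress $t$, and assume $R\ge\lambda$. Put
\begin{gather*}
\tau=|\kappa-\vartheta|,\qquad\omega=\e^{\frac{\alpha-1}2}+\tau^{1/4},\\
\tn v^2=\kappa\|\nabla v\|_\Omega^2+\|v\|_\Omega^2,\qquad
\|h\|_*=\sup_{\tn\psi\le1}(h,\psi)_\Omega.
\end{gather*}
For $\alpha=3$ we have $\tau=0$ and $\omega=\e$, and $\|\cdot\|_*$ is the norm of
$H^1(\Omega)^*$. For $\alpha<3$ we have $\tau=\kappa$ and
$\|\cdot\|_*\le\|\cdot\|_\Omega$. In both cases
\begin{equation}\label{eq:scales}
a_i^2\lesssim\e^2\le\kappa\le1,\qquad
\e\kappa^{-1/2}+\tau\kappa^{-1/2}+\Big|\bigcup_iB_i\Big|^{1/2}\lesssim\omega.
\end{equation}

\subsection{The relative energy argument}

\subsubsection*{Comparison radii}
Extend $c$ to a bounded Lipschitz function on $\overline S\times\R^3$. Let $[\sigma]$ be the
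point of $[0,R]$ nearest to $\sigma\in\R$, and let $X(t,x,\sigma)$ solve
\[
\partial_tX=-J(c(t,x),[X]),\qquad X(0,x,\sigma)=\sigma.
\]
The right-hand side is bounded and Lipschitz, so $X(t)$ is uniformly Lipschitz in
$(x,\sigma)$. By (T4), $f(t)$ is the image of $f_0$ under
$(x,\sigma)\mapsto(x,X(t,x,\sigma))$. In particular, the spatial marginal of $f_0$ has a
bounded density. Define
\[
s_i(t)=X(t,z_i,r_{i,0}),\qquad\eta(t)=\e^3\sum_i|r_i(t)-s_i(t)|^2.
\]
Then $\eta(0)=0$. The same Lipschitz map sends $f_\e(0)$ to $\e^3\sum_i\delta_{(z_i,s_i)}$,
whence
\begin{equation}\label{eq:W2}
\W_2(f_\e(t),f(t))\lesssim\eta(t)^{1/2}+\W_0.
\end{equation}
The initial geometry will otherwise enter only through the number
\[
\Lambda=\sup\Big\{\Big|\int A(x,\sigma)\psi(x)\dd(\fapp-f_0)\Big|:\
\|A\|_{W^{1,\infty}(\R^3\times\R)}\le1,\ \tn\psi\le1\Big\}.
\]

\begin{lemma}\label{lem:Lambda}
We have $\Lambda\lesssim\omega+\kappa^{-1/2}\W_0$ and
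$\Lambda\lesssim\kappa^{1/2}+\kappa^{-1/2}\mathcal N_0$.
\end{lemma}

\subsubsection*{Corrector for the concentration}
On $\Omega_\e$ define
\[
J_i=J(c(t,z_i),r_i),\qquad\gamma=\sum_i\gamma_i,\qquad
\gamma_i=\e^3r_i^2J_i\frac{\chi_i(x)}{|x-z_i|},\qquad\xi=c_\e-c-\gamma.
\]
The functions $r_i^2J_i$ are bounded and Lipschitz in time, uniformly in $\e$ and $i$.
Integration in polar coordinates therefore gives
\begin{equation}\label{eq:gamma}
|\gamma|\lesssim1,\qquad\|\gamma\|_{\Omega_\e}+\|\partial_t\gamma\|_{\Omega_\e}\lesssim\e^2,
\qquad\|\nabla\gamma\|_{\Omega_\e}\lesssim\kappa^{1/2}.
\end{equation}
On $\Gamma_i$ we have $\gamma=\kappa r_iJ_i$ and $c=c(t,z_i)+O(\e^\alpha)$. Moreover,
$G(c(t,z_i),r_i)=(1+\vartheta r_ig(r_i))J_i$ by \eqref{eq:J}. Since $G$ is affine in its
first argument,
\begin{equation}\label{eq:exchange}
G(c_\e,r_i)-J_i=-g(r_i)\xi+\rho_i\quad\text{on }\Gamma_i,\qquad
\rho_i=(\vartheta-\kappa)r_ig(r_i)J_i+O(\e^\alpha)=O(\omega).
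\end{equation}

\subsubsection*{Relative energy inequality and proof of Theorem~\ref{thm:main}}
The relative energy is $E=\|\xi\|_{\Omega_\e}^2+\eta$. The following three estimates hold
for a.e.\ $t$. They are proved below, as is Lemma~\ref{lem:Lambda}.

\begin{proposition}\label{prop:u}
$\|u_\e-u\|_{\Omega_\e}\lesssim\eta^{1/2}+\omega+\Lambda+\|h_\e-h\|_*$.
\end{proposition}

\begin{proposition}\label{prop:c}
$\ddt\|\xi\|_{\Omega_\e}^2+\|\nabla\xi\|_{\Omega_\e}^2\le
C\big(E+\omega^2+\Lambda^2+\|u_\e-u\|_{\Omega_\e}^2\big)$.
\end{proposition}

\begin{proposition}\label{prop:eta}
$\dot\eta\le\frac12\|\nabla\xi\|_{\Omega_\e}^2+C(E+\omega^2)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The three propositions give
$\dot E+\frac12\|\nabla\xi\|_{\Omega_\e}^2\le C(E+\omega^2+\Lambda^2+\|h_\e-h\|_*^2)$.
By Gronwall's inequality and \eqref{eq:gamma},
\[
\sup_SE+\int_S\|\nabla\xi\|_{\Omega_\e}^2\lesssim
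\|c_{\e,0}-c_0\|_{\Omega_\e(0)}^2+\omega^2+\Lambda^2+\int_S\|h_\e-h\|_*^2.
\]
By \eqref{eq:W2}, \eqref{eq:gamma} and Proposition~\ref{prop:u}, $\mathrm{Err}^2$ is bounded
by a constant times the sum of $\W_0^2$ and this right-hand side. For $\alpha=3$, the first
bound in Lemma~\ref{lem:Lambda} yields (a). For $\alpha<3$ we have $\kappa^{1/2}\le\omega$.
Hence $\Lambda\lesssim\omega+\kappa^{-1/2}\min\{\mathcal N_0,\W_0\}$ and
$\|\nabla\gamma\|_{\Omega_\e}\lesssim\omega$, which yields (b).
\end{proof}

\subsection{From sums over particles to integrals}

\begin{proof}[Proof of Lemma~\ref{lem:Lambda}]
Let $A,\psi$ be admissible in the definition of $\Lambda$. Extend $\psi$ by an operator that
is bounded in both $L^2$ and $H^1$. Then $\|\psi\|_{\R^3}\lesssim1$ and
$\|\psi\|_{H^1(\R^3)}\lesssim\kappa^{-1/2}$. Both $\fapp$ and $f_0$ have spatial marginals
with uniformly bounded densities.

For the first bound, note that $\W_2(\fapp,f_0)\le\ell+\W_0$. By (T5), for $x,x'$ outside a
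null set,
\[
|A(x,\sigma)\psi(x)-A(x',\sigma')\psi(x')|\lesssim
(|x-x'|+|\sigma-\sigma'|)\big(|\psi(x)|+M(x)+M(x')\big).
\]
Integrate against an optimal plan between $\fapp$ and $f_0$ and apply the Cauchy--Schwarz
inequality. This gives $\Lambda\lesssim(\e+\W_0)\kappa^{-1/2}$.

For the second bound, let $\tilde A$ be the mollification of $A$ in $x$ at scale
$\kappa^{1/2}$. Then $|A-\tilde A|\lesssim\kappa^{1/2}$, so replacing $A$ by $\tilde A$
changes the integral by $O(\kappa^{1/2})$. As a map from $\R^3$ into
$W^{1,\infty}([0,\infty))$, $\tilde A$ is smooth and bounded, with gradient
$O(\kappa^{-1/2})$. Hence $\|\tilde A\psi\|_{H^1(\R^3;W^{1,\infty})}\lesssim\kappa^{-1/2}$,
and the remaining integral is $O(\kappa^{-1/2}\mathcal N_0)$.
\end{proof}

\begin{lemma}[Averaging]\label{lem:average}
Let $\|\Phi\|_{W^{1,\infty}(\Omega\times(0,R))}\lesssim1$. Let $k_i$ be supported in $D_i$,
with $|k_i|\lesssim1$ and $\int k_i=\e^3\Phi(z_i,r_i)$. Then, for $\psi\in H^1(\Omega)$,
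\[
\Big|\sum_i\int k_i\psi\dd x-\int\Phi\psi\dd f(t)\Big|\lesssim
(\eta^{1/2}+\omega+\Lambda)\tn\psi.
\]
\end{lemma}

\begin{proof}
Extend $\Phi$ in $x$ and put $A(x,\sigma)=\Phi(x,[X(t,x,\sigma)])$. Then
$\|A\|_{W^{1,\infty}}\lesssim1$ and $\int\Phi\psi\dd f(t)=\int A\psi\dd f_0$. Up to an error
$C\Lambda\tn\psi$, this equals
\[
\int A\psi\dd\fapp=\sum_i\int\tilde k_i\psi\dd x,\qquad
\tilde k_i=\frac{\e^3}{|D_i|}\mathbf 1_{D_i}A(\cdot,r_{i,0}).
\]
We have $|k_i-\tilde k_i|\lesssim1$ and
$|\int(k_i-\tilde k_i)|\lesssim\e^3(\e+|r_i-s_i|)$. Split $\psi$ into its mean on $D_i$ and
the remainder. Poincar\'e's inequality gives
\[
\Big|\int(k_i-\tilde k_i)\psi\Big|\lesssim
\e^{3/2}(\e+|r_i-s_i|)\|\psi\|_{D_i}+\e^{5/2}\|\nabla\psi\|_{D_i}.
\]
By the Cauchy--Schwarz inequality, the sum over $i$ is at most
$C(\e+\eta^{1/2})\|\psi\|_\Omega+C\e\|\nabla\psi\|_\Omega$. Now use \eqref{eq:scales}.
\end{proof}

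\subsection{Proof of Proposition~\ref{prop:u}: Estimate of the velocity}

\emph{Step 1: The corrector.}
With $y=x-z_i$ and $u_i=u(z_i)$, define
\[
W_i=\curl\big(\chi_i\,\Theta_i(|y|)\,u_i\times y\big),\qquad
\Theta_i(s)=\begin{cases}\frac12,&s\le a_i,\\[2pt]
\frac{3a_i}{4s}-\frac{a_i^3}{4s^3},&s\ge a_i,\end{cases}
\qquad q_i=\chi_i\frac{3a_i\,u_i\cdot y}{2|y|^3}.
\]
Since $\Theta_i\in C^{1,1}$, the field $W_i$ is Lipschitz. It is solenoidal, has compact
support in $D_i$, and equals $u_i$ in $B_i$. For $a_i\le|y|\le\ell/2$,
\[
W_i=\Big(\frac{3a_i}{4|y|}+\frac{a_i^3}{4|y|^3}\Big)u_i
+\Big(\frac{3a_i}{4|y|}-\frac{3a_i^3}{4|y|^3}\Big)\frac{(u_i\cdot y)y}{|y|^2}
\]
is Stokes' classical solution for a translating sphere. It satisfies $\Delta W_i=\nabla q_i$
there, and $\partial_\nu W_i-q_i\nu=-\frac3{2a_i}u_i$ on $\Gamma_i$.

Put $k_i=\kappa(\Delta W_i-\nabla q_i)$ outside $B_i$ and $k_i=0$ inside. Then $k_i$ is
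supported in $\ell/2\le|y|<\ell$, and $|k_i|\lesssim\kappa a_i\ell^{-3}\lesssim1$. By the
divergence theorem,
\[
\int k_i=6\pi\kappa a_iu_i=\e^3\,6\pi r_iu(z_i).
\]
Let $W=\sum_iW_i$. As $W$ is solenoidal with compact support, integration by parts gives
\begin{equation}\label{eq:W}
2\kappa(e(W),e(\psi))_\Omega=\kappa(\nabla W,\nabla\psi)_\Omega=-\sum_i\int k_i\cdot\psi
\qquad(\psi\in V(t)).
\end{equation}
Finally, $|W_i|\lesssim a_i/|y|$, so $\|W\|_\Omega\lesssim\e^{\alpha-1}\le\omega$.

\smallskip\noindent\emph{Step 2: The residual.}
Extend $u_\e$ to $H^1(\Omega)^3$ by setting $u_\e=(\dot r_i/r_i)(x-z_i)$ in $B_i$, and let
\[
v=u_\e-u+W.
\]
For $\psi\in V(t)$, equations \eqref{eq:weak-u}, \eqref{eq:lim-u} and \eqref{eq:W} give
\[
2\kappa(e(v),e(\psi))_\Omega=(h_\e-h,\psi)_\Omega+2(\vartheta-\kappa)(e(u),e(\psi))_\Omega
+6\pi\int\sigma\,u\cdot\psi\dd f-\sum_i\int k_i\cdot\psi.
\]
The second term is $O(\tau\kappa^{-1/2}\tn\psi)$. To the last two terms we apply
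Lemma~\ref{lem:average} componentwise, with $\Phi=6\pi\sigma u(x)$. Thus
\begin{equation}\label{eq:residual}
\kappa|(e(v),e(\psi))_\Omega|\lesssim
\big(\eta^{1/2}+\omega+\Lambda+\|h_\e-h\|_*\big)\tn\psi\qquad(\psi\in V(t)).
\end{equation}

\noindent\emph{Step 3: There is $\psi\in V(t)$ with $\tn{v-\psi}\lesssim\omega$.}
Outside the balls, $\dv v=0$. In $B_i$ we have $v=(\dot r_i/r_i)(x-z_i)-(u-u(z_i))$, so
\begin{equation}\label{eq:v-in-ball}
a_i^{-1}|v|+|\nabla v|\lesssim1\quad\text{in }B_i.
\end{equation}
On $\Sigma_2$ we have $v=-u$. If $\alpha=3$, this vanishes and we set $\ubl=0$. If
$\alpha<3$, we set
\[
\ubl=\chi(\kappa^{-1/2}d)\,u,\qquad d=\dist(\cdot,\partial U).
\]
Then $\ubl=u$ on $\Sigma_2$, and $\ubl$ is supported in a set of measure $O(\kappa^{1/2})$.
For a.e.\ $x$, the vector $\nabla d(x)$ is normal to $\partial U$ at the nearest point
$x'\in\partial U$. Hence
$|u(x)\cdot\nabla d(x)|=|(\bar u(x)-\bar u(x'))\cdot\nabla d(x)|\lesssim d(x)$. It follows
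that $|\ubl|+\kappa^{1/2}|\nabla\ubl|+|\dv\ubl|\lesssim1$. So in both cases
\[
\tn{\ubl}+\|\dv\ubl\|_\Omega\lesssim\tau^{1/4}.
\]
By (T2) on $\Omega$, \eqref{eq:v-in-ball} and \eqref{eq:scales}, there is
$Z\in H^1_{\Sigma_2}(\Omega)^3$ with $\dv Z=\dv(v+\ubl)$ and
$\|Z\|_{H^1(\Omega)}\lesssim\omega$. The field
\[
\tilde v=v+(\ubl-Z)
\]
is solenoidal in $\Omega$ and vanishes on $\Sigma_2$, and $\tn{\ubl-Z}\lesssim\omega$.

It remains to remove the values of $\tilde v$ in the balls. A solenoidal $H^1$ field on
$B_1(0)$ has a solenoidal extension in $H^1_0(B_2(0))^3$ of comparable norm. Indeed, extend
it in $H^1_0(B_2(0))^3$ and correct the divergence, which has mean zero on the shell, by
(T2). By scaling, there are solenoidal $\tilde v_i\in H^1_0(B_{2a_i}(z_i))^3$ with
$\tilde v_i=\tilde v$ in $B_i$ and
\[
\tn{\tilde v_i}^2\lesssim(\kappa+a_i^2)\|\nabla\tilde v_i\|_\Omega^2\lesssim
\kappa\big(\|\nabla\tilde v\|_{B_i}^2+a_i^{-2}\|\tilde v\|_{B_i}^2\big).
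\]
Sum over $i$, using \eqref{eq:v-in-ball} for $v$ and Lemma~\ref{lem:perf}(i) for $\ubl-Z$:
\[
\sum_i\tn{\tilde v_i}^2\lesssim\Big|\bigcup_iB_i\Big|+\tn{\ubl-Z}^2\lesssim\omega^2.
\]
The supports are disjoint, so $\psi=\tilde v-\sum_i\tilde v_i\in V(t)$ has the required
property.

\smallskip\noindent\emph{Step 4: Conclusion.}
For this $\psi$, Lemma~\ref{lem:perf}(ii) gives
\[
\tn\psi^2\lesssim\kappa\|e(\psi)\|_\Omega^2\lesssim
\kappa|(e(v),e(\psi))_\Omega|+\tn{v-\psi}\,\tn\psi.
\]
By \eqref{eq:residual} and Step~3,
$\tn v\lesssim\eta^{1/2}+\omega+\Lambda+\|h_\e-h\|_*$. Since $u_\e-u=v-W$ and
$\|W\|_\Omega\lesssim\omega$, the proposition follows.\qed

\subsection{Proof of Proposition~\ref{prop:c}: Estimate of the concentration}

Extend $\xi$ into the balls by Lemma~\ref{lem:perf}(iii). Then
$\xi\in H^1_{\Sigma_1}(\Omega)$, and by Lemma~\ref{lem:perf}(i),
\begin{equation}\label{eq:xi}
\e^{3-2\alpha}\|\xi\|_\Gamma^2+\tn\xi^2+\|\xi\|_{H^1(\Omega)}^2\lesssim
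\|\xi\|_{H^1(\Omega_\e)}^2.
\end{equation}

Now let $k_i=\Delta\gamma_i$ outside $B_i$ and $k_i=0$ inside. This function is supported in
$\ell/2\le|x-z_i|<\ell$, and $|k_i|\lesssim\e^3\ell^{-3}\lesssim1$. Since
$-\partial_\nu\gamma_i=\e^{3-2\alpha}J_i$ on $\Gamma_i$, we have
\begin{equation}\label{eq:green}
(\nabla\gamma,\nabla\xi)_{\Omega_\e}
=\sum_i\Big(\e^{3-2\alpha}J_i\int_{\Gamma_i}\xi-\int k_i\xi\Big),\qquad
\int k_i=\e^3\,4\pi r_i^2J_i.
\end{equation}

Apply Lemma~\ref{lem:energy} with $\phi=c+\gamma$ and $\beta=\frac12s^2$, and integrate the
advection term by parts:
\[
-(u_\e\cdot\nabla\phi,\xi)_{\Omega_\e}=(\phi u_\e,\nabla\xi)_{\Omega_\e}
+\sum_i\e^\alpha\dot r_i\int_{\Gamma_i}\phi\xi.
\]
Subtracting \eqref{eq:lim-c} with $\varphi=\xi$ and the first identity in \eqref{eq:green},
we obtain
\[
\frac12\ddt\|\xi\|_{\Omega_\e}^2+\|\nabla\xi\|_{\Omega_\e}^2=I_1+I_2+I_3+I_4,
\]
where
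\begin{align*}
I_1&=(F(c_\e)-F(c)-\partial_t\gamma,\xi)_{\Omega_\e}
+(\phi(u_\e-u)+\gamma u,\nabla\xi)_{\Omega_\e},\\
I_2&=\e^{3-2\alpha}\sum_i\int_{\Gamma_i}
\big(G(c_\e,r_i)-J_i+\e^{3\alpha-3}\dot r_i\phi\big)\xi,\\
I_3&=\sum_i\int k_i\xi-4\pi\int\sigma^2J(c,\sigma)\xi\dd f,\\
I_4&=\sum_i\int_{B_i}\big((\partial_tc-F(c))\xi+(\nabla c-uc)\cdot\nabla\xi\big).
\end{align*}
We estimate these terms with the help of \eqref{eq:xi}.
\begin{itemize}
\item The functions $c_\e$, $c$ and $\phi$ are bounded. By \eqref{eq:gamma},
$|I_1|\lesssim(\|\xi\|_{\Omega_\e}+\e^2+\|u_\e-u\|_{\Omega_\e})\|\xi\|_{H^1(\Omega_\e)}$.
\item In $I_2$ we insert \eqref{eq:exchange} and drop the nonpositive term $-g(r_i)\xi^2$.
Since $\e^{3-2\alpha}|\Gamma|\lesssim1$, this gives
$I_2\le C\omega\|\xi\|_{H^1(\Omega_\e)}$.
\item Lemma~\ref{lem:average} with $\Phi=4\pi\sigma^2J(c(t,x),\sigma)$ gives
$|I_3|\lesssim(\eta^{1/2}+\omega+\Lambda)\|\xi\|_{H^1(\Omega_\e)}$.
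\item The coefficients in $I_4$ are bounded, so
$|I_4|\lesssim\omega\|\xi\|_{H^1(\Omega_\e)}$ by \eqref{eq:scales}.
\end{itemize}
Young's inequality finishes the proof.\qed

\subsection{Proof of Proposition~\ref{prop:eta}: Estimate of the radii}

We have $\dot s_i=-J(c(t,z_i),[s_i])=-J_i+O(|r_i-s_i|)$. By \eqref{eq:radii} and
\eqref{eq:exchange},
\[
|\dot r_i-\dot s_i|\lesssim|r_i-s_i|+\omega+\fint_{\Gamma_i}|\xi|.
\]
By \eqref{eq:xi},
$\e^3\sum_i\fint_{\Gamma_i}\xi^2\lesssim\e^{3-2\alpha}\|\xi\|_\Gamma^2
\lesssim\|\xi\|_{H^1(\Omega_\e)}^2$. Hence
$\dot\eta\le C\eta^{1/2}\big(\eta^{1/2}+\omega+\|\xi\|_{H^1(\Omega_\e)}\big)$, and Young's
inequality gives the claim.\qed

\appendix
\section{Inequalities on the perforated domain}\label{app}

\begin{lemma}\label{lem:perf}
Assume \textup{(A1)}, $\e\le\e_T$ and $r\in Q$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $v\in H^1(\Omega)$, we have
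$\kappa\sum_ia_i^{-2}\|v\|_{B_i}^2+\e^{3-2\alpha}\|v\|_\Gamma^2\lesssim\tn v^2$.
\item For $\psi\in V(t)$, we have $\tn\psi^2\lesssim\kappa\|e(\psi)\|_\Omega^2$.
\item Every $v\in H^1(\Omega_\e)$ has an extension with
$\|v\|_{H^1(\Omega)}\lesssim\|v\|_{H^1(\Omega_\e)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D\supset B_i$ be a ball and let $v_D$ be the mean of $v$ on $D$. H\"older's inequality
and the scale-invariant Sobolev--Poincar\'e inequality give
\begin{equation}\label{eq:SP}
\|v-v_D\|_{B_i}\lesssim a_i\|v-v_D\|_{L^6(D)}\lesssim a_i\|\nabla v\|_D.
\end{equation}

(i) With $D=D_i$, we get
$a_i^{-2}\|v\|_{B_i}^2\lesssim\|\nabla v\|_{D_i}^2+a_i\e^{-3}\|v\|_{D_i}^2$. Multiply by
$\kappa$, note that $\kappa a_i\e^{-3}=r_i$, and sum. The bound on $\Gamma$ then follows
from the scaled trace inequality
$\|v\|_{\Gamma_i}^2\lesssim a_i^{-1}\|v\|_{B_i}^2+a_i\|\nabla v\|_{B_i}^2$.

(ii) By (T1), $\|\psi\|_{H^1(\Omega)}\lesssim\|e(\psi)\|_\Omega$, which settles the case
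$\alpha=3$. For $\alpha<3$, extend $\psi$ to $H^1(\R^3)^3$ and take $D=B_{\bar d\e}(z_i)$.
Since $\psi=0$ in $B_i$, \eqref{eq:SP} gives
$|\psi_D|^2\lesssim a_i^{-1}\|\nabla\psi\|_D^2$. Hence
\[
\|\psi\|_D^2\lesssim(\e^2+\e^3a_i^{-1})\|\nabla\psi\|_D^2\lesssim\kappa\|\nabla\psi\|_D^2.
\]
By (A1), these balls cover $\Omega$ and have bounded overlap. Summing gives
$\|\psi\|_\Omega^2\lesssim\kappa\|\psi\|_{H^1(\Omega)}^2$.

(iii) On the shell $B_2(0)\setminus\overline{B_1(0)}$, subtract the mean, apply a fixed
extension operator, and add the mean back. After scaling, this extends $v$ from
$O_i=B_{2a_i}(z_i)\setminus\overline{B_i}$ to $B_i$ with
$\|\nabla v\|_{B_i}\lesssim\|\nabla v\|_{O_i}$ and
$\|v\|_{B_i}\lesssim\|v\|_{O_i}+a_i\|\nabla v\|_{O_i}$. The shells are disjoint.
\end{proof}

\end{document}
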